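\documentclass[preprint,aps,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{All quadratic spinor Lagrangians give M{\o}ller's tensor\\
in four dimensions, but not in five or more}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every dimension $n\ge3$, the covariant Lagrangians for
Einstein's theory which are quadratic in the derivative of a normalized
auxiliary field, spinor or otherwise. In four dimensions all of them give
M{\o}ller's energy-momentum density. A new family depends on five gauge
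functions instead of six, and five is the minimum. For $n\ge5$ the equivalence
with the teleparallel theory fails. We classify the subgroups of the Lorentz
group which can survive as an exact local symmetry, and find their largest
dimension for every $n$.
\end{abstract}

\maketitle

\section*{Introduction}

In the quadratic spinor Lagrangian (QSL) formulation of general relativity
\cite{NTZ94,NT95} an auxiliary spinor field removes the second derivatives
from the Hilbert Lagrangian without spoiling its covariance. The canonical
energy-momentum density then looks covariant as well. Tung and Nester
\cite{TN99} explained what lies behind this. For one particular QSL in four
dimensions they showed that the spinor merely selects an orthonormal frame,
that the Lagrangian is the teleparallel one, and that the density is
M{\o}ller's \cite{Mo61}. The localization of energy therefore involves six
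arbitrary functions. They asked how much of this is due to their choice of
Lagrangian, and argued from the spinor-curvature identities then available that
the choice is immaterial.

Here the question is settled for all Lagrangians built from a normalized
auxiliary field $W$ and its first covariant derivative. What matters is the
Lie algebra $\fh$ of the Lorentz transformations which fix the value of $W$.
We obtain four results.
(A) A QSL exists exactly when there is any covariant first order
energy-momentum expression at all, and a linear condition on $\fh$ decides this
and yields all the QSLs.
(B) The algebras which meet the condition can be listed in every dimension.
(C) In four dimensions every QSL gives M{\o}ller's density. However, the
spinor need not fix the whole frame: one screw motion can remain as an exact
local symmetry, and nothing larger can.
(D) In higher dimensions about half of the Lorentz group can remain. We find
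the exact maximum, and show that a QSL with such a symmetry is not equivalent
to the teleparallel Lagrangian.

Several special cases are known. Da Rocha and Pereira \cite{RP07} noted that
the original QSL degenerates for Weyl and Majorana spinors; we show that no
other Lagrangian can do better. In Riemannian geometry, formulas relating the
scalar curvature to the square of the intrinsic torsion are known for the
structure groups $SU(m)$, $G_2$ and $Spin(7)$ \cite{BH01,Br03,FFLMS26}, and
the methods of \cite{BH01,CS02,Ni17} apply to general compact groups. Bhoja
and Krasnov \cite{BK24} and Krasnov \cite{Kr24} have written the Einstein
action in this way for $SU(2)$ and $Spin(7)$ structures. These formulas
correspond to particular algebras of type I in our list. The converse, the
noncompact Lorentzian types, the uniqueness statement in (C) and the maximum
in (D) appear to be new.

\section*{M{\o}ller's tetrad representation}

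We consider the vacuum theory in $n\ge3$ dimensions, with signature
$(+,-,\dots,-)$. Let $\vartheta^a$ be an orthonormal coframe and $e_a$ the dual
frame. Let $\omega^{ab}$ be the Riemannian connection \cite{connection} and
$\Omega^{ab}=\frac12R^{ab}{}_{cd}\vartheta^c\wedge\vartheta^d$ its curvature.
We put $\eta=\vartheta^0\wedge\dots\wedge\vartheta^{n-1}$,
$\eta_a=i_{e_a}\eta$, $\eta_{ab}=i_{e_b}\eta_a$ and
$\eta_{abc}=i_{e_c}\eta_{ab}$. The Hilbert Lagrangian and its variational
derivative are
\begin{equation}
\cL_H=\Omega^{ab}\wedge\eta_{ab},\qquad
E_c=\Omega^{ab}\wedge\eta_{abc},\qquad
\vartheta^c\wedge E_c=(n-2)\cL_H .
\end{equation}

The coefficients $\omega_c=\omega(e_c)$ are invertible linear combinations of
the frame components of $d\vartheta^a$, and they can take any values at a
point. We call a form \emph{first order} if its frame components are smooth
functions of the $\omega_c$. For a first order Lagrangian write
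$\delta\cL=\delta\vartheta^a\wedge t_a+d\delta\vartheta^a\wedge U_a$. It
describes Einstein's theory if
\begin{equation}
E_a=t_a+dU_a . \label{split}
\end{equation}
The Noether current along a vector field $N$ is then
\begin{equation}
\mathcal H(N)=dN^a\wedge U_a-N^at_a=d(N^aU_a)-N^aE_a .
\end{equation}
Up to a constant factor, $t_a$ is thus the canonical energy-momentum density
and $U_a$ is its superpotential.

If $\cL$ is quadratic in the $\omega_c$, it has degree $2$ in $d\vartheta$ and
degree $n-4$ in $\vartheta$, so
\begin{equation}
d\vartheta^a\wedge U_a=2\cL,\qquad \vartheta^a\wedge t_a=(n-4)\cL .
\label{euler}
\end{equation}
Contracting (\ref{split}) with $\vartheta^a$ then gives
\begin{equation}
\cL=\cL_H-d\theta,\qquad \theta:=-\frac{1}{n-2}\,\vartheta^a\wedge U_a .
\label{theta}
\end{equation}
M{\o}ller's teleparallel Lagrangian is the case
\begin{equation}
\cL_M=\cL_H-d\theta_M,\qquad \theta_M=\omega^{ab}\wedge\eta_{ab},\qquad
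U^M_c=\omega^{ab}\wedge\eta_{abc},
\end{equation}
and $t^M_a=E_a-dU^M_a$ is his ``tensor''.

\section*{The general quadratic Lagrangian}

Let $G$ be the spin cover of the proper Lorentz group. We identify its Lie
algebra $\fg$ with the bivectors of Minkowski space $V$, and use the invariant
product $\ip XY=\frac12X^{ab}Y_{ab}$ and its analogue on $\Lambda^4V$. We call
a field $W$ \emph{normalized} if it takes its values in a single orbit $G/H$.
The closed subgroup $H$, with Lie algebra $\fh$, need not be compact or
connected. A Dirac spinor in four dimensions with $\overline\psi\psi=1$ and
$\overline\psi\gamma_5\psi=0$ is the case of trivial $H$.

Locally there are \emph{adapted} frames, in which $W$ has the constant value
fixed by $H$. Two such frames differ by a local $H$ transformation. In an
adapted frame $DW$ is just $\omega$ modulo $\fh$. A covariant expression in
$W$ and $DW$ is therefore the same thing as a first order form which
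transforms homogeneously under local $H$ transformations. Its components are
$H$-equivariant functions of the $\omega_c$, and do not change when elements
of $\fh$ are added to the $\omega_c$. From now on all frames are adapted.

By a \emph{Lagrangian for $W$} we mean a covariant first order $n$-form with
variational derivative $E_a$. The field equation of $W$ then holds
identically, since varying $W$ amounts to rotating the frame. We call the
Lagrangian a \emph{QSL} if it is quadratic in $DW$, whether or not $W$ is a
spinor. By a \emph{superpotential for $W$} we mean a covariant first order
$(n-2)$-form $U_a$ such that $E_a-DU_a$ is first order. Its density is
$t_a=E_a-dU_a$. Every Lagrangian for $W$ gives a superpotential, because a local
$H$ transformation acts on $d\vartheta^a$ by a rotation and a shift, and so
only rotates $\partial\cL/\partial d\vartheta^a$. We do not assume that a
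superpotential comes from a Lagrangian, or that it is linear in $DW$.

Suppose that $U_a$ is a superpotential, and define $\theta=\theta^a\eta_a$ as
in (\ref{theta}). Since $D\vartheta^a=0$, the form
\begin{equation}
\cL_H-d\theta=\frac1{n-2}\,\vartheta^a\wedge(E_a-DU_a)
\end{equation}
is first order. It is therefore the same multiple of $\eta$ at all points
where $\omega=0$, and a constant frame in flat space shows that this multiple
is zero. Let $M^{ab}(\omega_b)$ be the linear term in the Taylor expansion of
$\theta^a$, each $M^{ab}$ being a linear function on $\fg$. We have found that
\begin{equation}
M^{ab}(\partial_a\omega_b)=R^{ab}{}_{ab}\qquad\hbox{wherever }\omega=0 .
\label{symbol}
\end{equation}

First take flat space, with the constant frame rotated by
$\exp(\frac12s_{ab}x^ax^bX)$. At the origin $\omega=0$, and
$\partial_a\omega_b=\pm s_{ab}X$ for any symmetric $s_{ab}$ and any $X\in\fg$.
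Hence $M^{ab}$ is antisymmetric, and $M^{ab}(X)=2(BX)^{ab}$ for a linear map
$B$ of $\fg$ to itself. The linear part of $\theta$ is then
\begin{equation}
\theta_B=(B\omega)^{ab}\wedge\eta_{ab},
\end{equation}
and the covariance of $\theta$ implies that
\begin{equation}
B\hbox{ commutes with }H,\qquad B\fh=0 . \label{B1}
\end{equation}

Next write the curvature as $R^{abcd}=r^{ij}X_i^{ab}X_j^{cd}$, with $X_i$ a
basis of $\fg$ and $r^{ij}$ symmetric. The only restriction on $r^{ij}$ at a
point with $\omega=0$ is the cyclic identity $r^{ij}X_i\wedge X_j=0$. Equation
(\ref{symbol}) says that $r^{ij}\ip{(B-1)X_i}{X_j}=0$ whenever this identity
holds. Equivalently, there is an $\alpha\in\Lambda^4V$ such that
\begin{equation}
\ip{BX}X=\ip XX+\ip\alpha{X\wedge X}\qquad\hbox{for all }X\in\fg .
\label{B2}
\end{equation}

Conversely, let $B$ satisfy (\ref{B1}) and (\ref{B2}). By (\ref{B1}) the form
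$\theta_B$ is invariant under local $H$ transformations. By (\ref{B2}) we have
$(B\Omega)^{ab}\wedge\eta_{ab}=\cL_H$. Consequently
\begin{equation}
\cL_B:=\cL_H-d\theta_B=\bigl(B(\omega\wedge\omega)\bigr)^{ab}\wedge\eta_{ab}
+(B\omega)^{ab}\wedge d\vartheta^c\wedge\eta_{abc}
\label{LB}
\end{equation}
is a QSL. Every QSL has this form, since (\ref{theta}) applies to it with
$\theta$ linear in $\omega$. This establishes the following.

\medskip\noindent
(A) \emph{For a normalized field $W$ the existence of a QSL, of a Lagrangian,
of a superpotential, and of a solution $B$ of (\ref{B1}) and (\ref{B2}) are all
equivalent. The QSLs are exactly the Lagrangians (\ref{LB}).}
\medskip

We call $H$ \emph{admissible} when these conditions hold. The choice $B=1$
gives $\cL_M$, and is allowed only if $\fh=0$.

\section*{Restrictions on the gauge invariance}

Put $\beta(X,Y)=\ip{BX}Y$. For admissible $H$ this bilinear form is
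$H$-invariant, it satisfies $\beta(\fh,\cdot\,)=0$, and its symmetric part is
\begin{equation}
S(X,Y)=\ip XY+\ip\alpha{X\wedge Y}. \label{S}
\end{equation}

The first consequence is that \emph{$\fh$ contains no nonzero simple bivector}
$X=u\wedge v$. For such an element $X\wedge X=0$, so (\ref{B2}) gives
$\ip XX=0$. Hence $X=k\wedge e$, with $k$ null and $e$ spacelike and orthogonal
to $k$. Choose a null vector $l$ with $k\cdot l=1$ and $e\cdot l=0$, and let
$Y=l\wedge e$. Then $(\ad X)^2Y$ is a nonzero multiple of $X$. Invariance gives
$\beta((\ad X)^2Y,Y)=\beta(Y,(\ad X)^2Y)$, so $\beta(Y,X)=\beta(X,Y)=0$. But
$X\wedge Y=0$, and therefore $S(X,Y)=\ip XY\ne0$. This is a contradiction.

To describe what remains we need a property of rotation algebras. Let $E$ be a
spacelike subspace of $V$. We call a subalgebra $\fa\subset\so(E)=\Lambda^2E$
\emph{scalar flat} if every algebraic curvature tensor with values in $\fa$
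has zero scalar curvature. By the argument which led to (\ref{B2}), this holds
exactly when there is an $\alpha\in\Lambda^4E$ with
\begin{equation}
\ip AA+\ip\alpha{A\wedge A}=0\qquad\hbox{for all }A\in\fa . \label{flat}
\end{equation}
By averaging, $\alpha$ can be taken invariant under the normalizer of $\fa$ in
$O(E)$, which is compact.

There is also a geometric test \cite{Simons}: \emph{$\fa$ is scalar flat if
and only if it contains no holonomy algebra of a nonflat Riemannian symmetric
space}, acting on a subspace of $E$. Indeed, such a space has an irreducible
nonflat factor, whose scalar curvature is not zero. Conversely, take a
curvature tensor with values in $\fa$ and nonzero scalar curvature, and average
it over the closure of the group generated by $\fa$. The result still has
values in $\fa$, has the same scalar curvature, and is annihilated by its own
values. By Cartan's construction it is the curvature of a symmetric space,
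whose holonomy algebra is spanned by those values. The Ricci-flat holonomy
algebras $\su(m)$, $\mathfrak{sp}(m)$, $\fg_2$ and $\spin(7)$ are scalar flat
\cite{Besse}, and so are their subalgebras.

Now let $k,l$ be null vectors with $k\cdot l=1$. Let $Z=k\wedge l$ be the boost
in their plane, and let $\so(n-2)$ act on the orthogonal complement
$\RR^{n-2}$. Consider three types of subalgebra \cite{types}:
\begin{itemize}
\item[I.] $\fh=\fa$, where $\fa$ is a rotation algebra.
\item[II.] $\fh=\fa\oplus\RR(Z+A_0)$, where $\fa\subset\so(n-2)$, and
$A_0\in\so(n-2)$ is nonzero, commutes with $\fa$ and is orthogonal to it.
\item[III.] $\fh=\{A+k\wedge\varphi(A):A\in\fa\}$, where
$\fa\subset\so(n-2)$, and $\varphi\ne0$ is a linear map from $\fa$ to the
vectors of $\RR^{n-2}$ annihilated by $\fa$, with $\varphi([\fa,\fa])=0$.
\end{itemize}
We show that a subalgebra $\fh$ without simple bivectors has one of these forms.

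Recall that each $X\in\fg$ has a Jordan decomposition $X_e+X_h+X_n$ in $\fg$,
into elliptic, hyperbolic and nilpotent parts which are polynomials in the
matrix $X$. The hyperbolic elements of $\fg$ are the boosts, and the nilpotent
ones are the null rotations $k\wedge e$. Both kinds are simple, so $\fh$ has no
nonzero nilpotent element. Write its Levi decomposition as
$\fh=\mathfrak s+\mathfrak r$. In any matrix Lie algebra $[\fh,\mathfrak r]$
consists of nilpotent elements, and a noncompact semisimple subalgebra contains
nonzero nilpotent elements \cite{Lie}. Hence $\mathfrak r$ is central and
$\mathfrak s$ is compact. The Jordan parts of the elements of $\mathfrak r$
commute with $\fh$ and with each other, and they depend linearly on the
element. The algebra $\mathfrak c$ spanned by $\mathfrak s$ and the elliptic
parts generates a group with compact closure, so it fixes a timelike vector
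$u$. There are three cases.

If all the hyperbolic and nilpotent parts vanish, then $\fh=\mathfrak c$ is of
type I.

If some hyperbolic part is nonzero, we may take it to be $Z$. Then $\fh$ lies
in the centralizer $\RR Z\oplus\so(n-2)$ of $Z$, and $\fa=\fh\cap\so(n-2)$ is an
ideal of codimension one. There is an element $Z+A_0$ of $\fh$ with $A_0$
orthogonal to $\fa$. The space $[A_0,\fa]$ lies in $\fa$ and is orthogonal to
$\fa$, so it vanishes. Since $Z$ is simple, $A_0\ne0$. This is type II.

In the remaining case all hyperbolic parts vanish and some nilpotent part
$k\wedge e$ does not. Anything commuting with $k\wedge e$ preserves the line of
$k$. Hence $\mathfrak c$ fixes both $k$ and $u$. Choosing $l$ in their plane, we
have $\mathfrak c\subset\so(n-2)$. For the same reason all the nilpotent parts
have the form $k\wedge e'$ with $e'\in\RR^{n-2}$, and $e'$ is annihilated by
$\mathfrak c$. Dropping the nilpotent part of the central component maps $\fh$
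onto $\mathfrak c$. This map is injective because $\fh$ has no nilpotent
elements. We obtain type III with $\fa=\mathfrak c$.

Finally, if $H$ is admissible then $\fa$ is scalar flat. For types I and II we
have $\fa\subset\fh$, so (\ref{B2}) gives (\ref{flat}) after $\alpha$ is
projected to $\Lambda^4E$. For type III let $A+T\in\fh$, with
$T=k\wedge\varphi(A)$. The map $B$ commutes with $\ad(A+T)$, hence with its
nilpotent part $\ad T$. Since $T=\pm[T,Z]$ and $[T,A]=0$, invariance gives
$\beta(T,A)=0$. Thus $\beta(A,A)=\beta(A+T,A)=0$, and (\ref{flat}) follows
again.

\section*{Construction of the Lagrangians}

Conversely, suppose that $\fh$ is of type I, II or III with $\fa$ scalar flat.
We construct a form $\beta$ which is invariant under the whole normalizer of
$\fh$, and therefore under $H$.

For the first two types it is enough to find an invariant $\alpha$ for which
the form (\ref{S}) vanishes on $\fh\times\fh$, together with an invariant
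projection $P$ of $\fg$ onto $\fh$. Indeed
\begin{equation}
\beta(X,Y)=S(X,Y)-S(PX,Y)+S(X,PY) \label{beta}
\end{equation}
then has symmetric part $S$, and vanishes for $X\in\fh$.

For type I let $E$ be the span of the images of the elements of $\fa$. The
normalizer preserves $E$. We take the invariant $\alpha\in\Lambda^4E$ of
(\ref{flat}), and the orthogonal projection $P$.

For type II the normalizer preserves the line $\RR Z$ of hyperbolic parts. It
therefore acts through $O(1,1)\times O(n-2)$, and preserves $\fa$ and
$\fa'=\fa\oplus\RR A_0$. Let $\alpha_0\in\Lambda^4\RR^{n-2}$ be an invariant
solution of (\ref{flat}) for $\fa$, and put $\alpha=\alpha_0+Z\wedge C$ with
$C\in\fa'$. The elements of $\fh$ are $X=xZ+A$, where $A\in\fa'$ and $x$ is the
coefficient of $A_0$ in $A$. Since $\ip ZZ=-1$,
\begin{equation}
S(X,X)=\bigl[\ip AA+\ip{\alpha_0}{A\wedge A}-x^2\bigr]-2x\ip CA .
\end{equation}
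The bracket is a quadratic form on $\fa'$ which vanishes when $x=0$, so it is
$x$ times a linear form. Exactly one $C$ therefore makes $S$ vanish on $\fh$,
and by this uniqueness $\alpha$ is invariant. To define $P$, first project
orthogonally onto $\RR Z\oplus\so(n-2)$. Then project onto $\fh$, using the
positive definite product obtained by reversing the sign of $\ip ZZ$. Both
steps are invariant.

For type III let $\beta_0$, $P$ and $E$ be the objects just constructed for the
type I algebra $\fa$, and put $\Phi X=k\wedge\varphi(PX)$. The normalizer of
$\fh$ respects the Jordan decomposition $A+\Phi A$. It therefore normalizes
$\fa$ and commutes with $\Phi$. Hence
\begin{equation}
\beta(X,Y)=\beta_0(X,Y)-\ip{\Phi X}Y+\ip X{\Phi Y}
\end{equation}
is invariant, and it has the same symmetric part as $\beta_0$. Let
$X=A+\Phi A\in\fh$. Since $\Phi A\in\Lambda^2E^\perp$, formula (\ref{beta}) gives
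$\beta_0(X,Y)=\ip{\Phi A}Y$, which cancels the second term. The third term
vanishes because $k$ is null and orthogonal to $\RR^{n-2}$. Thus
$\beta(\fh,\cdot\,)=0$, and the classification is complete.

\medskip\noindent
(B) \emph{$H$ is admissible if and only if $\fh$ is of type I, II or III with
$\fa$ scalar flat.}
\medskip

When $W$ is an ordinary spinor or tensor, $\fh$ contains the Jordan parts of
its elements, so only type I can occur. Types II and III describe fields
defined up to a further gauge transformation. We meet such a field next.

\section*{Energy-momentum in four dimensions}

For $n=4$ the rotation algebra $\fa$ must vanish, because every bivector in
three dimensions is simple. By (B), $H$ is admissible exactly when $\fh=0$ or
$\fh$ is spanned, in a suitable frame, by a screw motion
\begin{equation}
X_\kappa=e_0\wedge e_1+\kappa\,e_2\wedge e_3,\qquad \kappa\ne0 .
\end{equation}
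A pure rotation, a pure boost or a null rotation can never be kept.

Let $U_a$ be any superpotential which is linear in $DW$. Fix $a$ and put
$u=U_a-U_a^M$. Then $du$ is first order, and $u=\sum_bu_b(d\vartheta^b)$, where
each $u_b$ is a linear map of two-forms with constant frame components. Start
from the constant frame in flat space, and add $\frac12(p_cx^c)^2q$ to one
member $\vartheta^b$, with $p$ and $q$ constant one-forms. At the origin
$\omega=0$, so $du=0$ there. This reads
\begin{equation}
p\wedge u_b(p\wedge q)=0\qquad\hbox{for all }p,q .
\end{equation}
Write the dual of $u_b(F)$ as $u^{cdef}F_{ef}$. The array $u^{cdef}$ is
antisymmetric in $cd$ and in $ef$, and the last equation makes it antisymmetric
in $ce$. It is thus totally antisymmetric, which means that $u_b$ is a multiple
of the identity. Hence
\begin{equation}
U_a=U^M_a+2c_{ab}\,d\vartheta^b,\qquad t_a=t^M_a, \label{unique}
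\end{equation}
with constant $c_{ab}$ \cite{uniqueness}. If $U_a$ comes from a QSL, then
(\ref{euler}) gives
\begin{equation}
\cL=\cL_M+c_{ab}\,d\vartheta^a\wedge d\vartheta^b, \label{Lc}
\end{equation}
and $c_{ab}$ is symmetric because $U_a=\partial\cL/\partial d\vartheta^a$. For
$\fh=0$ every $H$-invariant symmetric $c_{ab}$ is allowed.

It remains to find the Lagrangian for $\fh=\RR X_\kappa$. Under the local
transformation generated by $f(x)X_\kappa$ we have
\begin{equation}
\delta\vartheta^0=-f\vartheta^1,\quad \delta\vartheta^1=-f\vartheta^0,\quad
\delta\vartheta^2=-\kappa f\vartheta^3,\quad
\delta\vartheta^3=\kappa f\vartheta^2,
\end{equation}
and $\delta\omega^{ab}=-D(fX_\kappa^{ab})$. A direct calculation gives
\begin{align}
\delta\theta_M&=-2\,df\wedge(\vartheta^2\wedge\vartheta^3
 +\kappa\,\vartheta^0\wedge\vartheta^1),\nonumber\\
\delta(\vartheta^0\wedge d\vartheta^0-\vartheta^1\wedge d\vartheta^1)
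 &=2\,df\wedge\vartheta^0\wedge\vartheta^1,\\
\delta(\vartheta^2\wedge d\vartheta^2+\vartheta^3\wedge d\vartheta^3)
 &=2\kappa\,df\wedge\vartheta^2\wedge\vartheta^3 .\nonumber
\end{align}
With weights $1$, $\kappa$ and $1/\kappa$ these variations cancel. Therefore
\begin{equation}
\cL_\kappa=\cL_M
-\kappa\,(d\vartheta^0\wedge d\vartheta^0-d\vartheta^1\wedge d\vartheta^1)
-\frac1\kappa\,(d\vartheta^2\wedge d\vartheta^2+d\vartheta^3\wedge d\vartheta^3)
\label{Lk}
\end{equation}
is exactly invariant, and not merely up to a divergence \cite{remnant}. It is
the only such QSL. The difference of two would be an invariant form
$c_{ab}d\vartheta^a\wedge d\vartheta^b$. The term in $df$ in its variation
forces $c_{ab}(X_\kappa)^a{}_c=0$, and the matrix $X_\kappa$ is invertible.

\medskip\noindent
(C) \emph{In four dimensions every QSL, and every superpotential linear in
$DW$, gives M{\o}ller's density in each adapted frame. Either $\fh=0$ and the
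QSLs are (\ref{Lc}), or $\fh=\RR X_\kappa$ and the only QSL is (\ref{Lk}).}
\medskip

The new Lagrangian has a simple spinor form. Put
$\vartheta=\gamma_a\vartheta^a$ and $\gamma_5=\gamma_0\gamma_1\gamma_2\gamma_3$.
Take as reference a unit spinor $\psi_0$ with $\gamma_0\psi_0=\psi_0$ and
$\gamma_2\gamma_3\psi_0=i\psi_0$. In the frame where a normalized Dirac field
$\psi$ equals $\psi_0$, the original QSL
$\cL_\psi=2D(\overline\psi\vartheta)\gamma_5D(\vartheta\psi)$ equals $\cL_M$
\cite{TN99}; we fix its overall sign in this way. The coframe itself consists
of the bilinears
\begin{equation}
j=\overline\psi\vartheta\psi=\vartheta^0,\qquad
s=i\overline\psi\gamma_5\vartheta\psi=\vartheta^1,\qquad
m=\vartheta^2+i\vartheta^3,
\end{equation}
where $m$ or its conjugate is a constant multiple of
$\overline{\psi^c}\vartheta\psi$. Thus
\begin{equation}
\cL_\kappa=\cL_\psi-\kappa\,(dj\wedge dj-ds\wedge ds)
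-\kappa^{-1}\,dm\wedge d\overline m .
\end{equation}
Since $(\gamma_0\gamma_1+\kappa\gamma_2\gamma_3)\psi_0=i(\kappa-\gamma_5)\psi_0$,
the extra symmetry acts on the spinor alone, at fixed tetrad, as
\begin{equation}
\psi\longrightarrow\exp\bigl[\,if(x)(\kappa-\gamma_5)\bigr]\psi .
\end{equation}
The Lagrangian, the Hamiltonian $\mathcal H(N)$ and the quasilocal value
$\oint N^aU_a$ are all invariant under it, for every vector field $N$. They
involve five gauge functions, where those of $\cL_\psi$ involve six. By
(\ref{unique}) the quasilocal value agrees with M{\o}ller's when the components
$N^a$ are constant.

We can also say how far the normalization of $\psi$ may be relaxed. A
Lagrangian or superpotential for an unnormalized field restricts to one on each
orbit, so the stabilizer of every allowed value must be admissible. If
$\overline\psi\psi=\overline\psi\gamma_5\psi=0$, the two chiral halves of $\psi$
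come from a single two-spinor, and $\psi$ is fixed by null rotations. These
values, which include all commuting Weyl and Majorana spinors, therefore admit
no Lagrangian and no superpotential. Any other Dirac spinor is normalized by a
factor $a+b\gamma_5$ with $a,b$ real, which is unique up to sign. Inserting the
normalized spinor in $\cL_\psi$ gives a QSL on all of those values.

\section*{Higher dimensions}

For $n\ge5$ the second of equations (\ref{euler}) shows that the density
determines the QSL. If $t_a=t_a^M$ identically, then $\cL=\cL_M$, and so
$\theta=\theta_M$ by (\ref{theta}). This is covariant only if $\fh=0$. Hence no
QSL with $\fh\ne0$ gives M{\o}ller's density.

The difference is also a global one. The vacuum spacetime
$\RR\times K3\times T^{n-5}$ carries a parallel field $W$ with $H=SU(2)$. For
$n=5$ this is a normalized Dirac spinor. Every QSL for $W$ is defined on the
whole spacetime, and vanishes there together with its superpotential. However
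the first real Pontryagin class is not zero, so the tangent bundle has no flat
connection. This solution has no teleparallel description.

We now ask how large $\fh$ can be. Let $d(N)$ be the largest dimension of a
subalgebra $\fa\subset\so(N)$ without simple bivectors. Put
$e(N)=\lfloor N/2\rfloor^2-1$ for $N\ge2$, and $e(0)=e(1)=0$. We claim that
\begin{equation}
d(7)=14,\qquad d(8)=d(9)=21,\qquad d(N)=e(N)\ \hbox{ otherwise}.
\label{dN}
\end{equation}
These values are attained by $\fg_2$, $\spin(7)$ and $\su(\lfloor N/2\rfloor)$,
which are scalar flat and so contain no simple bivectors. For the upper bound,
call a copy of $\fg_2$ \emph{standard} if it acts in the usual way on a
seven-dimensional subspace and trivially on the complement.

Suppose first that $\fa$ contains no standard $\fg_2$. We show by induction that
$\dim\fa\le e(N)$. For $N\le3$ all bivectors are simple, so let $N\ge4$. Choose
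a vector $v$ for which $r=\dim\fa v$ is greatest.

If $r=N-1$, the group generated by $\fa$ is transitive on the sphere. By the
theorem of Montgomery, Samelson and Borel \cite{Besse,MSB}, $\fa$ is then one of
$\so(N)$; $\mathfrak u(m)$ or $\su(m)$ with $N=2m$; $\mathfrak{sp}(m)$,
$\mathfrak{sp}(m)\oplus\mathfrak u(1)$ or
$\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ with $N=4m\ge8$; or $\fg_2$, $\spin(7)$,
$\spin(9)$ with $N=7,8,16$. The first two contain simple bivectors, while
$\fg_2$ and $\spin(7)$ contain a standard $\fg_2$. The others have dimension
$m^2-1$, at most $2m^2+m+3$, and $36$ respectively. None of these exceeds
$e(N)$.

If $r\le N-2$, consider the stabilizer $\fa_v$ of $v$. The dimension of the
stabilizer is constant near $v$. Given $A\in\fa_v$ and any vector $w$, there is
therefore a smooth curve $A(t)$ in $\fa$ with $A(0)=A$ and $A(t)(v+tw)=0$.
Differentiating gives $Aw\in\fa v$. Thus $\fa_v\subset\so(\fa v)=\so(r)$, and by
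induction
\begin{equation}
\dim\fa\le r+e(r)\le N-2+e(N-2)\le e(N).
\end{equation}

Now suppose that $\fa$ contains a standard $\fg_2$. Under this subalgebra
$\so(N)$ has the isotypic decomposition
\begin{equation}
\so(N)=\fg_2\ \oplus\ \RR^7\otimes(\RR\oplus\RR^{N-7})\ \oplus\ \so(N-7).
\label{iso}
\end{equation}
Hence $\fa=\fg_2\oplus(\RR^7\otimes Q)\oplus\fa''$, with
$Q\subset\RR\oplus\RR^{N-7}$ and $\fa''\subset\so(N-7)$. A nonzero vector of
$Q\cap\RR^{N-7}$ would give simple bivectors, so $\dim Q\le1$. For $N=7$ we must
have $Q=0$, since otherwise $\fa=\so(7)$. Thus $\dim\fa=14$ for $N=7$, and in
general $\dim\fa\le21+d(N-7)$. For $N=8,9,10$ this bound is $21$, which is less
than $e(10)=24$. For $N\ge11$ we have
$e(N)-e(N-7)\ge6\lfloor N/2\rfloor-9\ge21$. The exceptional values in (\ref{dN})
exceed $e$ by $6$, and they enter only for $N\ge14$, where this difference is at
least $33$. By induction $21+d(N-7)\le e(N)$ for $N\ge11$, which proves
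(\ref{dN}).

By (B), types I and III have $\dim\fh\le d(n-1)$. Type II requires $n\ge4$ and
has $\dim\fh\le d(n-2)+1$. For $n=10$ the latter bound improves to $16$. Indeed
$A_0$ commutes with $\fa$, whereas by (\ref{iso}) no nonzero element of $\so(8)$
commutes with a standard $\fg_2$. Taking the larger of the two bounds in each
dimension gives
\begin{equation}
D(n)=\begin{cases}
14,& n=8,\\
21,& n=9,10,\\
m^2-1,& n=2m+1,\ n\ne9,\\
m^2,& n=2m+2,\ n\ne8,10 .
\end{cases}
\end{equation}
These values are attained by $\fg_2$, $\spin(7)$, $\su(m)$ and
$\su(m)\oplus\RR(Z+J)$ respectively, where $J$ is the complex structure of
$\RR^{2m}$. Each of these algebras generates a closed subgroup of $G$. We have
thus shown the following.

\medskip\noindent
(D) \emph{The largest dimension of an admissible group is $D(n)$. A field which
admits a superpotential carries at least $\frac12n(n-1)-D(n)$ gauge functions,
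and some QSL attains this number. For $n\ge5$ no QSL with $\fh\ne0$ has
M{\o}ller's density.}
\medskip

For $n=4,5,\dots,11$ the least numbers of gauge functions are $5$, $7$, $11$,
$13$, $14$, $15$, $24$ and $31$. The teleparallel theory uses $6$, $10$, $15$,
$21$, $28$, $36$, $45$ and $55$.

\section*{Discussion}

The identification of the QSL density with M{\o}ller's tensor, found in
\cite{TN99} for one Lagrangian, holds in four dimensions for every QSL and every
normalized auxiliary field. Two features of that example are not general. The
auxiliary field need not determine a frame, as $\cL_\kappa$ shows. In five or
more dimensions the QSL need not be teleparallel, either in its density or in
the spacetimes it can describe.

The gauge dependence of gravitational energy can therefore be reduced by a
change of boundary term, and (D) says exactly how far. In particular, no
superpotential can be built from an observer's velocity field alone, or from any
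fewer than $n-1$ vector fields, since their stabilizer always contains a simple
bivector.

These conclusions concern expressions which are smooth in $W$ and $DW$, also at
$DW=0$, and which give all $n$ components of energy-momentum. They do not apply
to the Witten--Nester form of a single Weyl spinor, which gives only the
component along the null vector of the spinor. Nor do they cover an auxiliary
background connection, or higher derivatives of $W$. For unnormalized fields the
condition (B) is necessary at every value, but we have not shown it to be
sufficient in general. We make no claim about the positivity of the energy
defined by $\cL_\kappa$.

\begin{thebibliography}{99}

\bibitem{NTZ94} J. M. Nester, R. S. Tung and V. V. Zhytnikov, Class. Quantum
Grav. {\bf 11}, 983 (1994), gr-qc/9403026.

\bibitem{NT95} J. M. Nester and R. S. Tung, Gen. Rel. Grav. {\bf 27}, 115
(1995), gr-qc/9407004; R. S. Tung and T. Jacobson, Class. Quantum Grav.
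{\bf 12}, L51 (1995).

\bibitem{TN99} R. S. Tung and J. M. Nester, Phys. Rev. D {\bf 60}, 021501
(1999), gr-qc/9809030.

\bibitem{Mo61} C. M{\o}ller, Ann. Phys. (N.Y.) {\bf 12}, 118 (1961); Mat. Fys.
Skr. Dan. Vid. Selsk. {\bf 1}, No. 10 (1961).

\bibitem{RP07} R. da Rocha and J. G. Pereira, ``The quadratic spinor Lagrangian,
axial torsion current, and generalizations'', gr-qc/0703076.

\bibitem{BH01} G. Bor and L. Hern\'andez Lamoneda, Diff. Geom. Appl. {\bf 15},
265 (2001).

\bibitem{Br03} R. L. Bryant, ``Some remarks on $G_2$-structures'',
math/0305124.

\bibitem{FFLMS26} D. Fadel, U. Fowdar, E. Loubeau, A. J. Moreno and H. N. S\'a
Earp, ``Flows of geometric structures II'', arXiv:2607.23231.

\bibitem{CS02} R. Cleyton and A. Swann, ``Einstein metrics via intrinsic or
parallel torsion'', math/0211446.

\bibitem{Ni17} K. Niedzia{\l}omski, ``An integral formula for Riemannian
$G$-structures with applications to almost Hermitian and almost contact
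structures'', arXiv:1706.08294.

\bibitem{BK24} N. Bhoja and K. Krasnov, ``Four-dimensional Riemannian geometry
via 2-forms'', arXiv:2405.15408.

\bibitem{Kr24} K. Krasnov, ``Dynamics of Cayley forms'', arXiv:2403.16661.

\bibitem{connection} In \cite{TN99} the connection is varied independently.
Its equation sets the torsion to zero, and eliminating it gives a Lagrangian of
the kind considered here.

\bibitem{Simons} The averaging argument is that of J. Simons, Ann. Math.
{\bf 76}, 213 (1962), where Cartan's construction is also described. The link
between invariant four-forms and symmetric spaces goes back to B. Kostant, Proc.
Natl. Acad. Sci. USA {\bf 42}, 148 (1956).

\bibitem{Besse} A. L. Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987),
Chaps. 7 and 10.

\bibitem{types} Similar couplings of a rotation algebra to a boost or to null
rotations occur in the description of Lorentzian holonomy algebras by
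L. B\'erard-Bergery and A. Ikemakhen, Proc. Symp. Pure Math. {\bf 54}, Part 2,
27 (1993). Those algebras contain null rotations, and so are not admissible.

\bibitem{Lie} N. Bourbaki, {\it Lie Groups and Lie Algebras}, Chap. I, \S\S5--6;
S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}
(Academic Press, New York, 1978), Chaps. VI and IX.

\bibitem{uniqueness} M{\o}ller's own characterization of his superpotential
assumes covariance under all constant Lorentz transformations; see C. M{\o}ller,
Mat. Fys. Medd. Dan. Vid. Selsk. {\bf 35}, No. 3 (1966). That assumption is not
made here. The case $c_{ab}\propto g_{ab}$ is the familiar term of H. T. Nieh and
M. L. Yan, J. Math. Phys. {\bf 23}, 373 (1982), used as a teleparallel boundary
term by E. W. Mielke, Ann. Phys. (N.Y.) {\bf 219}, 78 (1992).

\bibitem{remnant} This differs from the remnant transformations of R. Ferraro
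and F. Fiorini, arXiv:1412.3424, which preserve $\cL_M$ but must solve a
differential equation depending on the tetrad. Here $f$ and the tetrad are both
arbitrary.

\bibitem{MSB} D. Montgomery and H. Samelson, Ann. Math. {\bf 44}, 454 (1943);
A. Borel, Bull. Amer. Math. Soc. {\bf 55}, 580 (1949). A connected subgroup of
$SO(N)$ which is transitive on the sphere is irreducible and hence closed, so the
classification applies.

\end{thebibliography}

\end{document}
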